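\documentclass[letterpaper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\EES}{\mathit{EES}}

\title{Equal Shares in One Sweep}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In participatory budgeting, residents vote on which projects their city should pay for. Proportional rules such as Exact Equal Shares (EES) tend to leave money unspent, and are therefore rerun with larger, virtual budgets. Kraiczy, Robinson and Elkind showed that, with $m$ projects and $n$ voters, the next budget at which the solution of EES changes can be found in time $O(mn)$ for cardinal utilities and $O(m^2n)$ for uniform utilities. We give a short proof of this theorem. We compute EES by discarding voters who fall short of the current price, and show that the smallest shortfall encountered is exactly the required per-voter increase. One algorithm covers both utility models, and no notion of stability is needed.
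\end{abstract}

\section{Introduction}

Participatory budgeting lets the members of a community choose, by vote, which projects to finance from a common fund. The Method of Equal Shares (MES) \citep{PS20,PPS21} makes this choice proportionally: every voter controls the same part of the fund, and projects are bought one at a time by voters who approve them. In the variant known as Exact Equal Shares (EES), everyone who pays for a project pays the same amount.

Both rules may stop while much of the fund is still available. The usual remedy is to pretend that the fund is larger and to run the rule again. Raising this virtual budget in fixed steps is unsatisfactory, since small steps repeat the same solution many times and large steps miss solutions. One would rather jump straight to the next budget at which something changes. The main theorem of \citet{KRE25} says that, for EES, this budget can be found in time linear in the number of voters.

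\subsection{Contribution}

We give a simpler proof of this theorem (Theorem~\ref{thm:main}), with the same bounds: $O(mn)$ for cardinal utilities and $O(m^2n)$ for uniform utilities.

The original proof starts from the final solution and reasons about how voters could withdraw and redirect their payments. It defines a notion of stability and shows that EES is stable. It then computes, for each project, the least increase at which that project destroys stability, and it links loss of stability to a change in the solution. For cardinal utilities, the per-project routine moves two pointers through two sorted lists and maintains two kinds of voters, and its optimality requires a case analysis. Uniform utilities require another definition, another routine and another linking argument.

We instead implement EES so that the budget affects the course of the algorithm through a single test: can the poorest remaining supporter of a project pay her share? Giving all voters the same extra amount does not change who is poorest. Thus the execution stays the same until one of the failed tests succeeds, and at that point the solution changes. The whole proof consists of an invariant (Lemma~\ref{lem:ees}), this observation (Lemma~\ref{lem:shift}), and a count of operations (Proposition~\ref{prop:time}). It relies on no earlier results.

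\subsection{Related Work}

EES for cardinal utilities is implicit in the work of \citet{PPSS21} and \citet{KE23}. The latter paper poses the next-budget problem and solves it in time quadratic in $n$. \citet{KRE25} name the rule, extend it to uniform utilities, and obtain the bounds that we reprove. Theirs is the closest work to ours, and we know of no other proof of these bounds. Our algorithm differs from their \textsc{add-opt} procedure, but computes the same number. It does not produce the per-project values used in their \textsc{add-opt-skip} heuristic.

Several of our ingredients are familiar. Repeatedly dropping an agent who cannot pay her share is the cost-sharing mechanism of \citet{M99} and \citet{MS01}. The per-project routine of \citet{KRE25} for cardinal utilities also drops voters and records their shortfalls; we do so during the execution of EES, and for many projects at once. We keep voters sorted by splitting and merging, as in the implementation of EES that \citet{KRE25} adapt from \citet{KE23}. Examining only the candidate with the best optimistic estimate is the lazy greedy technique of \citet{Min78}. Finally, following the comparisons of an algorithm as a parameter varies is the idea behind parametric search \citep{Meg79}.

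\section{Preliminaries}

We follow the model of \citet{KRE25}. Running times count arithmetic operations and comparisons at unit cost.

\paragraph{Participatory Budgeting (PB)}
An \emph{election} $E(b)$ consists of voters $N=\{1,\dots,n\}$, a set $P$ of $m$ projects, and a budget $b\ge 0$. Each project $p$ has a cost $\cost(p)>0$ and a set $N_p\subseteq N$ of \emph{supporters}, the voters who approve it.\footnote{The rule divides by $\cost(p)$, so it is undefined for projects of cost zero. If such projects are funded for free, they affect no payment at any budget and can be set aside.} A fixed total order $\lhd$ on $P$ is used to break ties.

\paragraph{Utility Models}
Under \emph{uniform utilities}, each project $p$ is worth $u(p)\ge0$ to every supporter and nothing to the other voters. \emph{Cardinal utilities} are the case where $u(p)=1$ for all $p$.

\paragraph{Price System}
A \emph{solution} $(W,X)$ specifies the set $W\subseteq P$ of funded projects and the payments $X=(x_{i,p})_{i\in N,p\in P}$. We write $N_p(X)=\{i\mid x_{i,p}>0\}$ for the set of voters who pay for $p$, and $r_i=b/n-\sum_{p}x_{i,p}$ for the \emph{leftover budget} of voter $i$. Two solutions are equal if they agree in both $W$ and $X$.

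\section{Exact Equal Shares Method}

\paragraph{Description}
An \emph{offer} is a pair $(p,V)$ with $\varnothing\ne V\subseteq N_p$. Its \emph{price} is $\cost(p)/|V|$ and its \emph{bang per buck} is $u(p)|V|/\cost(p)$. Offers with greater bang per buck \emph{rank} higher. Ties go to the project that is earlier in $\lhd$ and, within a project, to the larger set of voters.\footnote{The last clause matters only if $u(p)=0$, a case in which \citet{KRE25} leave the set of payers unspecified.} In particular, adding voters to an offer raises its rank and lowers its price.

Given a current solution $(W,X)$, an offer $(p,V)$ is \emph{affordable} if $p\notin W$ and $r_i\ge\cost(p)/|V|$ for all $i\in V$. To \emph{buy} it is to add $p$ to $W$ and charge each voter in $V$ its price. EES starts with $W=\varnothing$ and $X=0$, and buys the highest-ranked affordable offer for as long as there is one. This offer is unique, since two affordable offers of equal rank are for the same project, and their union would be affordable and rank higher. We denote the final solution by $\EES(E(b),u)$.

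\section{One Algorithm for Cardinal and Uniform Utilities}

\paragraph{Intuition}
Suppose that utilities are cardinal, so that the best offer is the one with the lowest price. Optimistically, ask all supporters of each project to share its cost, and look at the project with the lowest resulting price. If its poorest supporter can pay, we buy it. If she cannot, then she will never pay for anything again, because no cheaper offer exists and her leftover budget can only decrease. We may therefore discard her, together with everyone poorer, and repeat. For uniform utilities we do the same, but separately for each project.

\paragraph{Description of the algorithm}
Algorithm~\ref{alg:sweep} maintains $\kappa$ lists of voters, each sorted by increasing leftover budget, with ties broken by index. Every list initially contains all voters, and voters are never added later. Each project is assigned to one list, and \emph{projects may share a list only if they have the same positive utility}. For cardinal utilities we use a single list ($\kappa=1$). Otherwise we give each project its own list ($\kappa=m$).

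We write $S_q$ for the set of supporters of $q$ who are currently on the list of $q$. Each iteration is either a \emph{purchase} or a \emph{deletion}. The amount $\pi-r_j>0$ computed in a deletion is its \emph{shortfall}.

\begin{algorithm}[ht]
\SetAlgoNoLine
\KwIn{Election $E(b)$, uniform utilities $u$}
\KwOut{Solution $(W,X)$ and smallest shortfall $d$}
$W\gets\varnothing$, $X\gets0$, $d\gets+\infty$, $r_i\gets b/n$ for all $i\in N$; set every list to $(1,\dots,n)$\;
\While{some $q\in P\setminus W$ has $S_q\neq\varnothing$\label{line:while}}{
  among these projects, choose $p$ so that $(p,S_p)$ ranks highest\;\label{line:choose}
  $\pi\gets\cost(p)/|S_p|$\;
  $j\gets$ the first supporter of $p$ on the list of $p$\;
  \eIf(\tcp*[f]{purchase}){$r_j\ge\pi$}{
    buy $(p,S_p)$ and re-sort every list\;
  }(\tcp*[f]{deletion}){
    $d\gets\min\{d,\ \pi-r_j\}$\;
    delete $j$ and all voters before $j$ from the list of $p$\;
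  }
}
\Return $(W,X)$ and $d$\;
\caption{\textsc{Sweep}}\label{alg:sweep}
\end{algorithm}

\begin{example}
We use an instance from \citet{KRE25}, with cardinal utilities, five voters and $b=10$. Projects $p_1,p_2,p_3$ cost $2$, $3.2$ and $6$, and their supporters are $\{1,2\}$, $\{3,4\}$ and $\{2,3,4,5\}$. \textsc{Sweep} first buys $p_1$ at price $1$. It then tries $p_3$ at price $1.5$. Voter $2$ is short by $0.5$, so voters $1$ and $2$ are deleted, and the price of $p_3$ rises to $2$. Next, $p_2$ is bought at price $1.6$. Three more attempts at $p_3$ delete voters $3$, $4$ and $5$, with shortfalls $1.6$, $2.6$ and $4$. Hence $W=\{p_1,p_2\}$ and $d=0.5$. With budget $10+5\cdot0.5$, the first attempt at $p_3$ succeeds, and EES selects $\{p_1,p_3\}$.
\end{example}

\subsection{Time Complexity and Correctness}

Every iteration enlarges $W$ or shortens a list, so \textsc{Sweep} terminates. We first check that it deletes no voter who is still needed.

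\begin{lemma}\label{lem:ees}
The solution returned by \textsc{Sweep} is $\EES(E(b),u)$.
\end{lemma}
\begin{proof}
We claim that at all times \emph{every affordable offer $(q,V)$ satisfies $V\subseteq S_q$}. This is true initially, when $S_q=N_q$. A purchase preserves it, as it changes no set $S_q$ and makes no new offer affordable.

A deletion does not change which offers are affordable, and it affects only those projects $q$ that use the list of the chosen project $p$. Let $(q,V)$ be an affordable offer for such a project. Just before the deletion, every $i\in V$ satisfies
\[
r_i\ \ge\ \frac{\cost(q)}{|V|}\ \ge\ \frac{\cost(q)}{|S_q|}\ \ge\ \frac{\cost(p)}{|S_p|}\ >\ r_j .
\]
The second inequality uses $V\subseteq S_q$. The third is trivial if $q=p$; otherwise it holds because $(p,S_p)$ outranks $(q,S_q)$ and $u(p)=u(q)>0$. Deleted voters have leftover budget at most $r_j$, so none of them is in $V$. This proves the claim.

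Now suppose that \textsc{Sweep} buys $(p,S_p)$. This offer is affordable, because $j$ is a poorest voter in $S_p$. By the claim, any affordable offer $(q,V)$ ranks no higher than $(q,S_q)$, and hence no higher than $(p,S_p)$. So EES makes the same purchase. When \textsc{Sweep} stops, $S_q=\varnothing$ for all $q\notin W$, so no offer is affordable and EES stops too.
\end{proof}

Next, we show that the smallest shortfall is the increase we are looking for.

\begin{lemma}\label{lem:shift}
Let $d\in(0,+\infty]$ be the value returned by \textsc{Sweep} on $E(b)$. For every $\delta\ge0$, we have $\EES(E(b+n\delta),u)=\EES(E(b),u)$ if and only if $\delta<d$.
\end{lemma}
\begin{proof}
Run \textsc{Sweep} on $E(b)$ and on $E(b+n\delta)$ side by side. By Lemma~\ref{lem:ees}, it suffices to compare the solutions they return. As long as the runs have made the same purchases and deletions, every leftover budget in the second run exceeds its counterpart in the first by exactly $\delta$. The runs therefore have the same lists, and either both stop or both choose the same $p$, $\pi$ and $j$. If the first run now makes a purchase, so does the second. If the first run makes a deletion, the second does so if and only if $\delta<\pi-r_j$, the shortfall in the first run.

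Thus, if $\delta<d$, the runs agree to the end. If $\delta\ge d$, they agree until the first run reaches a deletion with shortfall at most $\delta$. At this point the second run buys $(p,S_p)$, so $j$ pays for $p$. The first run deletes $j$ from the list of $p$, so $j$ never pays for $p$. Hence the solutions differ.
\end{proof}

It remains to count operations.

\begin{proposition}\label{prop:time}
\textsc{Sweep} can be implemented in time $O(\kappa mn+m^2)$. If the solution $(W^*,X^*)=\EES(E(b),u)$ is given, the value $d$ can be computed in time $O(\kappa mn)$.
\end{proposition}
\begin{proof}
We store the approvals in a table, use linked lists, and keep a counter for each $|S_q|$. Setting these up takes time $O(mn)$.

\emph{Purchases.} Finding $j$ and charging the voters in $S_p$ takes time $O(n)$. To re-sort a list, split it into payers and non-payers. Both parts are still sorted, since all payers lost the same amount, so we can merge them in time $O(n)$. There are at most $m$ purchases, for a total of $O(\kappa mn)$.

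\emph{Deletions.} We find $j$ by walking from the head of the list, and every entry we visit is deleted. Each deleted entry requires $O(m)$ counter updates. There are only $\kappa n$ entries, so there are at most $\kappa n$ deletions, and their total cost is $O(\kappa mn)$.

\emph{Choices.} Lines~\ref{line:while} and~\ref{line:choose} need one pass over $P$ per iteration. There are at most $\kappa n+m$ iterations, which gives the first bound.

For the second bound, we handle consecutive purchases together. Call a project $q\notin W$ \emph{open} if $|S_q|>|N_q(X^*)|$. By Lemma~\ref{lem:ees}, an iteration that chooses $p$ is a deletion exactly when $p$ is open: in a purchase $N_p(X^*)=S_p$, whereas in a deletion $N_p(X^*)\subseteq S_p\setminus\{j\}$. Purchases change no set $S_q$. So the next deletion is for the open project $p$ with the highest-ranked offer $(p,S_p)$, and the purchases before it are exactly the offers $(q,S_q)$ with $q\notin W$ that outrank $(p,S_p)$. Two passes over $P$ find $p$ and these offers. We buy them in any order, which yields the same leftover budgets and lists, and then perform the deletion. If no project is open, no deletion remains and we return $d$. Choices now cost $O(m)$ per deletion and $O(m)$ at the end, or $O(\kappa mn)$ in total.
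\end{proof}

\begin{theorem}[\citealp{KRE25}]\label{thm:main}
Given $E(b)$, $u$ and $(W^*,X^*)=\EES(E(b),u)$, one can compute the minimum $d^*>0$ such that $\EES(E(b+nd^*),u)\ne(W^*,X^*)$, or report that no increase changes the solution, in time $O(mn)$ for cardinal utilities and $O(m^2n)$ for uniform utilities.
\end{theorem}
\begin{proof}
Let $d$ be the value returned by \textsc{Sweep}. By Lemma~\ref{lem:shift}, if $d$ is finite then $d^*=d$, and otherwise no increase changes the solution. Apply Proposition~\ref{prop:time} with $\kappa=1$ for cardinal utilities and $\kappa=m$ for uniform utilities.
\end{proof}

\section{Conclusions}

Once EES is implemented by discarding voters, the next budget can be read off its execution. The two bounds in Theorem~\ref{thm:main} differ only in how many lists the algorithm keeps. Unlike the original procedures, ours needs no sorted auxiliary input. It also computes EES itself: for cardinal utilities, it finds both the solution and the next budget from scratch in time $O(mn+m^2)$, whereas the implementation of EES described by \citet{KRE25} takes time $O(m^2n)$.

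\paragraph{Open Problems}
Lemma~\ref{lem:shift} relies on all leftover budgets moving by the same amount. This fails for MES, where a voter may contribute everything she has left, and it would be interesting to find a substitute. Our argument also does not settle the question of \citet{KRE25} whether, for cardinal utilities, EES has only polynomially many solutions as the budget varies.

\end{document}
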